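\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Strong solutions of a $Q$-tensor system]{A short proof of local strong solvability for a Navier--Stokes/$Q$-tensor model with anisotropic elastic energy}
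\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Wang on local strong solutions of the Beris--Edwards system in a bounded three dimensional domain, with anisotropic elastic energy and strong anchoring. The proof has two ingredients. First, the vector field of the system is a polynomial map whose derivative satisfies a G\aa rding inequality. A contraction for the time derivative of the unknown then produces a solution, with no space-time estimates of the individual nonlinear terms. Second, at each time the velocity solves one coercive linear equation with right-hand side in $L^2$. This gives the full spatial regularity without a bootstrap. Only classical $L^2$ theory is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the Landau--de Gennes theory \cite{dGP}, the local orientation of a nematic liquid crystal is recorded by a matrix $Q(x)$ in
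\[
\cQ=\{Q\in\R^{3\times3}\mid Q=Q^T,\ \tr Q=0\}.
\]
The material fills a bounded domain $\Omega\subset\R^3$ with smooth boundary, and its free energy has the density
\[
F=\frac a2\tr Q^2-\frac b3\tr Q^3+\frac c4(\tr Q^2)^2
+\frac12\bigl(L_1|\nabla Q|^2+L_2Q_{ij,j}Q_{ik,k}+L_3Q_{ij,k}Q_{ik,j}\bigr).
\]
Here $a,b,c$ are real constants. As in \cite{LW}, there is no cubic elastic term and
\begin{equation}\label{eq:L}
L_1>0,\qquad L_0:=L_1+L_2+L_3>0.
\end{equation}
Let $\Pi$ be the orthogonal projection of $\R^{3\times3}$ onto $\cQ$. The molecular field, which is minus the variational derivative of the energy, is $\cH(Q)=-\cL Q-\cJ(Q)$, where
\[
\cL Q=-L_1\Delta Q-(L_2+L_3)\,\Pi\nabla\div Q,\qquad \cJ(Q)=aQ-b\,\Pi(Q^2)+c|Q|^2Q.
\]
Write $M^s$ and $M^a$ for the symmetric and antisymmetric parts of a matrix $M$, and put $D(u)=(\nabla u)^s$, $W(u)=(\nabla u)^a$. For a parameter $\xi\in\R$ let
\[
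\cS_Q(M)=\xi\bigl(M^s\hat Q+\hat QM^s-2(\hat Q:M)\hat Q\bigr),\qquad \hat Q=Q+\tfrac13I.
\]
With the rotational diffusion constant normalized to one, the Beris--Edwards system \cite{BE} for the velocity $u$, the pressure $P$ and the tensor $Q$ reads
\begin{equation}\label{eq:BE}
\begin{aligned}
&u_t+u\cdot\nabla u=\nabla P+\div(\sigma^s+\sigma^a+\sigma^d),\qquad \div u=0,\\
&Q_t+u\cdot\nabla Q+QW(u)-W(u)Q=\cH(Q)+\cS_Q(D(u)).
\end{aligned}
\end{equation}
The viscosity is $\nu>0$, and the stresses are
\[
\sigma^s=\nu D(u)-\cS_Q(\cH),\qquad \sigma^a=Q\cH-\cH Q,\qquad
\sigma^d_{ij}=-\frac{\p F}{\p Q_{k\ell,j}}Q_{k\ell,i}.
\]

The analysis of \eqref{eq:BE} began with the work of Paicu and Zarnescu \cite{PZ1,PZ2} in the whole space, for zero or small $\xi$. In bounded domains and for $L_2=L_3=0$, Abels, Dolzmann and Liu \cite{ADL} constructed local solutions having one more time derivative than weak solutions. Guill\'en-Gonz\'alez and Rodr\'iguez-Bellido \cite{GR} used time regularity in a similar way for $\xi=0$. Liu and Wang \cite{LW} extended the construction of \cite{ADL} to the range \eqref{eq:L} and obtained the missing spatial regularity. Later results for arbitrary $\xi$ include those of Hieber, Hussein and Wrona \cite{HHW} in bounded domains and of Barbera, Georgiev, Murata and Shibata \cite{BGMS} in the whole space and the half-space. They concern the isotropic energy, with a Neumann condition for $Q$ on the boundary.

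Our aim is a simpler proof of the theorem of Liu and Wang. The initial and boundary conditions are
\begin{equation}\label{eq:IBC}
(u,Q)|_{t=0}=(u_0,Q_0),\qquad (u,Q)|_{\p\Omega}=(0,Q_0|_{\p\Omega}).
\end{equation}
With the spaces and the Leray projection $P_\sigma$ of Section \ref{sec:prelim}, the system \eqref{eq:BE} becomes
\begin{equation}\label{eq:ode}
\frac{d}{dt}(u,Q)=\cE(u,Q):=
\begin{pmatrix}
P_\sigma\div(\sigma^s+\sigma^a+\sigma^d-u\otimes u)\\
\cH(Q)+\cS_Q(D(u))+W(u)Q-QW(u)-u\cdot\nabla Q
\end{pmatrix},
\end{equation}
where $\cE$ maps $Z:=H^1_{0,\sigma}\times H^2(\Omega;\cQ)$ into $H^{-1}_\sigma\times L^2(\Omega;\cQ)$. The admissible data form the set
\[
\mathscr I=\bigl\{(u_0,Q_0)\in Z\mid \cE(u_0,Q_0)\in L^2_\sigma\times H^1_0(\Omega;\cQ)\bigr\}.
\]

\begin{theorem}[Liu--Wang]\label{thm:main}
Let \eqref{eq:L} hold and let $\xi\in\R$. Suppose that $(u_0,Q_0)\in\mathscr I$ and $Q_0|_{\p\Omega}\in H^{5/2}(\p\Omega)$. Then for some $T>0$ the problem \eqref{eq:BE}, \eqref{eq:IBC} has a solution with
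\begin{align*}
u&\in H^2(0,T;H^{-1}_\sigma)\cap H^1(0,T;H^1_{0,\sigma})\cap C([0,T];H^2(\Omega)),\\
Q&\in H^2(0,T;L^2(\Omega;\cQ))\cap H^1(0,T;H^2(\Omega;\cQ))\cap C([0,T];H^3(\Omega;\cQ)).
\end{align*}
It is the only solution in $H^1(0,T;Z)$.
\end{theorem}

This is \cite[Theorem 1.1]{LW}, with boundedness in $H^2\times H^3$ improved to continuity. The space $H^{-1}_\sigma=(H^1_{0,\sigma})'$ is written $H^{-1}(\Omega)$ in the statement of that theorem and $H^{-1}_\sigma(\Omega)$ in its proof. The latter is the correct reading: with the dual of $H^1_0$ in its place the assertion is false, as we show in Appendix \ref{app}.

We keep two ideas from earlier work. One is to gain a time derivative in the energy spaces, where the top order coupling terms cancel \cite{ADL,GR}. The other is to eliminate $\cH(Q)$ from the momentum equation, which creates an additional nonnegative viscosity \cite{LW}. The proof is simplified in three places.

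\begin{enumerate}
\item In \cite{ADL,LW} the system is split into a frozen principal part and a nonlinear remainder. The remainder is estimated term by term in space-time norms that include initial traces; for this, \cite{LW} relies on \cite[Proposition 4.3]{ADL}. We use the full derivative of $\cE$ and take $(u_t,Q_t)$ as the unknown. The remainder is then small merely because $\cE$ is smooth, and only a stationary G\aa rding inequality has to be checked.

\item In \cite{LW} the transport terms and $\div\sigma^d$ are treated as data, and at first they lie only in $L^{3/2}$. This calls for Solonnikov's $L^p$ theory of the generalized Stokes system \cite{Sol}, $L^p$ estimates for $\cL$, and a bootstrap. We eliminate $\cH(Q)$ from the distortion force too, and keep the transport terms in the operator. The operator stays coercive, and the data lie in $L^2$ from the start.

\item Only the $L^2$ theory of $\cL$ is then needed. Plancherel's identity replaces the sixth order coefficient tensors constructed in \cite{LW}.
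\end{enumerate}

Section \ref{sec:prelim} states the textbook facts that we use and proves three general tools. Section \ref{sec:abstract} rewrites the system and proves the G\aa rding inequality. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The appendix is not used in the proof, and no result on liquid crystal equations is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Repeated indices are summed, and an index after a comma denotes a partial derivative. We write $M:N=M_{ij}N_{ij}$, $(\nabla u)_{ij}=\p_ju_i$, $(\div M)_i=\p_jM_{ij}$ and $(G:\nabla Q)_i=G:\p_iQ$. The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The symbol $O(h)$ stands for a function bounded by $Ch$ almost everywhere. A map between Banach spaces is \emph{polynomial} if it is a finite sum of bounded multilinear maps evaluated on the diagonal. Polynomial maps are smooth.

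\subsection{Function spaces and the generalized Stokes system}
In three dimensions $H^1\subset L^4$ and $H^2\subset W^{1,4}\subset L^\infty$. Hence $W^{1,4}$ is an algebra, and the products
\begin{equation}\label{eq:prod}
L^4\cdot L^4\subset L^2,\qquad W^{1,4}\cdot H^1\subset H^1
\end{equation}
are continuous. Since $H^1\subset L^4$ is compact, for every $\varepsilon>0$ we have
\begin{equation}\label{eq:ehr}
\|f\|_{L^4}\le\varepsilon\|f\|_{H^1}+C_\varepsilon\|f\|,\qquad
\|f\|_{W^{1,4}}\le\varepsilon\|f\|_{H^2}+C_\varepsilon\|f\|_{H^1}.
\end{equation}

Let $H^1_{0,\sigma}$ be the space of divergence free fields in $H^1_0(\Omega;\R^3)$. Its closure in $L^2$ is $L^2_\sigma$, its dual is $H^{-1}_\sigma$, and $\cD:=H^2\cap H^1_{0,\sigma}$. For $f\in H^{-1}=(H^1_0)'$, we let $P_\sigma f$ be the restriction of $f$ to $H^1_{0,\sigma}$. On $L^2$ this is the orthogonal projection onto $L^2_\sigma$. We use three classical facts \cite[Chapters II and III]{Sohr}:
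\begin{itemize}
\item if $f\in L^2$, then $f-P_\sigma f=\nabla p$ for some $p\in H^1$ with mean zero;
\item $\|q\|\le C\bigl(\|\nabla q\|_{H^{-1}}+|\int_\Omega q|\bigr)$ for all $q\in L^2$ (Ne\v cas' inequality);
\item the Stokes operator $A=-P_\sigma\Delta:H^1_{0,\sigma}\to H^{-1}_\sigma$ restricts to an isomorphism $\cD\to L^2_\sigma$.
\end{itemize}

For variable coefficients we need only an a priori estimate. Estimates of this kind are known, see \cite{GM,HS}. We give a direct proof by the classical separation of tangential and normal derivatives.

\begin{lemma}\label{lem:stokes}
Let $\bA(x)$ be linear maps of $\R^{3\times3}$ with $\|\bA\|_{W^{1,4}}\le\Lambda$ and $\bA(x)M:M\ge\lambda|M|^2$ for all $x$ and $M$, where $\lambda>0$. Then
\[
\|v\|_{H^2}\le C(\lambda,\Lambda,\Omega)\bigl(\|P_\sigma\div(\bA\nabla v)\|+\|v\|_{W^{1,4}}\bigr)\qquad\text{for all }v\in\cD.
\]
\end{lemma}

\begin{proof}
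Any $w\in H^1_0$ and $q\in L^2$ satisfy
\begin{equation}\label{eq:energy}
\|w\|_{H^1}+\|q\|\le Cm,\qquad
m:=\|\div(\bA\nabla w-qI)\|_{H^{-1}}+\|\div w\|+\Bigl|\int_\Omega q\Bigr|.
\end{equation}
Indeed, Ne\v cas' inequality gives $\|q\|\le C(m+\|\nabla w\|)$, and testing $\div(\bA\nabla w-qI)$ with $w$ gives $\lambda\|\nabla w\|^2\le Cm(\|\nabla w\|+\|q\|)$.

Put $g=P_\sigma\div(\bA\nabla v)$ and $N=\|g\|+\|v\|_{W^{1,4}}$. Choose $p\in H^1$ with mean zero such that $\Sigma=\bA\nabla v-pI\in H^1$ satisfies $\div\Sigma=g$. Let $h=|g|+(1+|\nabla\bA|)|\nabla v|$. By \eqref{eq:energy} and H\"older's inequality,
\[
\|p\|+\|\Sigma\|+\|h\|\le CN.
\]

\emph{Tangential derivatives.} Extend the unit normal to a smooth field $n$ on $\overline\Omega$, and let $X_j=\p_j-n_j\,n\cdot\nabla$ for $j=1,2,3$. Let $X=\tau\cdot\nabla$ be one of these operators. Since $\tau$ is tangent to $\p\Omega$, we have $Xv\in H^1_0$ and $\int_\Omega Xp=-\int_\Omega p\div\tau$. The product rule gives
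\[
\div Xv=O(h),\qquad \bA\nabla Xv-(Xp)I=X\Sigma+O(h),
\]
and, in the sense of distributions,
\[
(\div X\Sigma)_i=Xg_i+(\p_\ell\tau_k)\,\p_k\Sigma_{i\ell}.
\]
First order operators with smooth coefficients map $L^2$ boundedly into $H^{-1}$, so $\|\div X\Sigma\|_{H^{-1}}\le CN$. Thus \eqref{eq:energy} yields $\|Xv\|_{H^1}+\|Xp\|\le CN$. Consequently
\[
r:=h+\sum_j\bigl(|X_j\nabla v|+|X_jp|\bigr)\qquad\text{satisfies}\qquad\|r\|\le CN.
\]

\emph{Normal derivatives.} It remains to prove that $\nabla^2v=O(r)$, which is linear algebra at each point. From $\p_j=X_j+n_j\,n\cdot\nabla$ we get $\nabla p=(n\cdot\nabla p)n+O(r)$ and
\[
\p_j\p_kv=n_jn_\ell\,\p_k\p_\ell v+O(r)=n_jn_k\,(n_\ell n_i\,\p_i\p_\ell v)+O(r).
\]
Write $n=|n|e$ with a unit vector $e$, arbitrary where $n=0$. Then $\p_j\p_kv=e_je_k\eta+O(r)$ and $\nabla p=\beta e+O(r)$ for some $\eta\in\R^3$ and $\beta\in\R$. The equations $\div\Sigma=g$ and $\nabla\div v=0$ become
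\[
\bigl(\bA(\eta\otimes e)\bigr)e-\beta e=O(r),\qquad \eta\cdot e=O(r).
\]
The first shows that $|\beta|\le C(|\eta|+r)$. Multiplying it by $\eta$ and using the second, we find $\lambda|\eta|^2\le Cr(|\eta|+r)$. Hence $\eta=O(r)$.
\end{proof}

\subsection{Abstract parabolic equation}
Let $\VV\subset\HH$ be a dense continuous embedding of separable Hilbert spaces, so that $\VV\subset\HH\subset\VV'$. A bounded linear operator $L:\VV\to\VV'$ satisfies a \emph{G\aa rding inequality} if, for some $\alpha,k>0$,
\begin{equation}\label{eq:garding}
\langle Lw,w\rangle\ge\alpha\|w\|_\VV^2-k\|w\|_\HH^2\qquad\text{for all }w\in\VV.
\end{equation}
For such $L$, Lions' theorem \cite[\S26]{Wloka} states that the problem $w_t+Lw=f$, $w(0)=w_0$, with $f\in L^2(0,T;\VV')$ and $w_0\in\HH$, has a unique solution
\[
w\in L^2(0,T;\VV)\cap H^1(0,T;\VV')\subset C([0,T];\HH),
\]
and that
\begin{equation}\label{eq:lions}
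\|w\|_{L^2(0,T;\VV)}\le C_L\bigl(\|w_0\|_\HH+\|f\|_{L^2(0,T;\VV')}\bigr).
\end{equation}
The constant for $T=1$ serves for all $T\le1$, because $f$ can be extended by zero.

The next proposition rests on the old device of differentiating a nonlinear equation to make it quasilinear.

\begin{prop}\label{prop:abstract}
Let $E:\VV\to\VV'$ be of class $C^2$ with $E(0)\in\HH$. Suppose that each $-E'(y)$ satisfies a G\aa rding inequality, with constants that may depend on $y$. Then for some $T>0$ the problem $y_t=E(y)$, $y(0)=0$ has a solution
\[
y\in H^1(0,T;\VV)\cap H^2(0,T;\VV')\cap C^1([0,T];\HH).
\]
For every $T$ there is at most one solution in $H^1(0,T;\VV)$.
\end{prop}

\begin{proof}
Let $L=-E'(0)$ and $\rho=2C_L\|E(0)\|_\HH+1$. Choose $\delta,K>0$ such that $E'$ is $K$-Lipschitz on $\{\|y\|_\VV\le\delta\}$. Then fix $T\le1$ with $\rho\sqrt T\le\delta$ and $4C_LK\rho\sqrt T\le1$. For $w$ in the closed ball of radius $\rho$ in $L^2(0,T;\VV)$, put
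\[
y_w(t)=\int_0^tw\ud s,\qquad f_w=\bigl(E'(y_w)-E'(0)\bigr)w.
\]
The map $w\mapsto y_w$ is linear and $\sup_t\|y_w(t)\|_\VV\le\sqrt T\|w\|_{L^2(0,T;\VV)}$. Therefore
\[
\|f_{w_1}-f_{w_2}\|_{L^2(0,T;\VV')}\le2K\rho\sqrt T\,\|w_1-w_2\|_{L^2(0,T;\VV)},\qquad f_0=0.
\]
Let $\tilde w$ solve $\tilde w_t+L\tilde w=f_w$, $\tilde w(0)=E(0)$. By \eqref{eq:lions}, the map $w\mapsto\tilde w$ is $\frac12$-Lipschitz and sends the ball into itself. Let $w$ be its fixed point and $y=y_w$. Then
\[
w_t=E'(y)w=\frac{d}{dt}E(y),\qquad w(0)=E(y(0)).
\]
So $y_t=w=E(y)$, and the regularity of $y$ follows from that of $w$.

Now let $y_1,y_2\in H^1(0,T;\VV)\subset C([0,T];\VV)$ be solutions, and put $d=y_1-y_2$. Let $t_0$ be the largest time such that $d=0$ on $[0,t_0]$, and suppose $t_0<T$. Let $\alpha,k$ be the constants in \eqref{eq:garding} for $-E'(y_1(t_0))$. We have
\[
d_t=\Bigl(\int_0^1E'(y_2+sd)\ud s\Bigr)d,
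\]
and for $t$ near $t_0$ the operator in parentheses is within $\alpha$ of $E'(y_1(t_0))$ in norm. For such $t$ it follows that $\langle d_t,d\rangle\le k\|d\|_\HH^2$. By Gronwall's lemma $d$ vanishes beyond $t_0$, a contradiction.
\end{proof}

\subsection{Anisotropic Laplacian}

\begin{lemma}\label{lem:L}
The form $\langle\cL R,\Phi\rangle_{H^{-1},H^1_0}$ is an equivalent inner product on $H^1_0(\Omega;\cQ)$. For $k=0,1$, the operator $\cL$ is an isomorphism from $(H^{k+2}\cap H^1_0)(\Omega;\cQ)$ onto $H^k(\Omega;\cQ)$.
\end{lemma}

\begin{proof}
The form equals $L_1(\nabla R,\nabla\Phi)+(L_2+L_3)(\div R,\div\Phi)$. Extend $R$ by zero to $\R^3$. Plancherel's identity and $|M\zeta|\le|M||\zeta|$ give $\|\div R\|\le\|\nabla R\|$. Therefore
\[
\langle\cL R,R\rangle\ge\min(L_1,L_0)\|\nabla R\|^2.
\]
In an orthonormal basis of $\cQ$, then, $\cL$ is a second order $5\times5$ system with constant coefficients that is coercive on $H^1_0$. Every such system on a smooth bounded domain is an isomorphism $H^{k+2}\cap H^1_0\to H^k$, by the Lax--Milgram lemma and $L^2$ elliptic regularity \cite[Chapter 4]{McLean}.
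\end{proof}

\section{Abstract form of the system}\label{sec:abstract}

All the coupling in \eqref{eq:BE} is carried by one operator. For $M\in\R^{3\times3}$ and $v\in H^1_{0,\sigma}$ define
\[
\cT_QM=\cS_Q(M)+M^aQ-QM^a,\qquad B_Qv=\cT_Q\nabla v-v\cdot\nabla Q.
\]
The matrix $\cT_QM$ is symmetric, and it is traceless because $\tr\hat Q=1$. For $G\in\cQ$ we have $\cS_Q(M):G=\cS_Q(G):M$ and $(M^aQ-QM^a):G=(GQ-QG):M$. So the adjoint of $\cT_Q:\R^{3\times3}\to\cQ$ is
\begin{equation}\label{eq:Tstar}
\cT_Q^*G=\cS_Q(G)+GQ-QG.
\end{equation}
This is the cancellation law of \cite{ADL,LW}, which is also expressed through adjoints in \cite{HHW}.

Since $\cT_Q$ is a polynomial in $Q$, the map $Q\mapsto B_Q$ is polynomial from $W^{1,4}(\Omega;\cQ)$ into the bounded operators $H^1_{0,\sigma}\to L^2(\Omega;\cQ)$. The adjoint $B_Q^*:L^2(\Omega;\cQ)\to H^{-1}_\sigma$ is
\begin{equation}\label{eq:Bstar}
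B_Q^*G=-P_\sigma\bigl(\div\cT_Q^*G+G:\nabla Q\bigr).
\end{equation}

\begin{lemma}\label{lem:form}
For $(u,Q)\in Z$,
\begin{equation}\label{eq:form}
\cE(u,Q)=\begin{pmatrix}-\frac\nu2Au-P_\sigma\div(u\otimes u)+B_Q^*\cH(Q)\\ \cH(Q)+B_Qu\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
The second component follows from the definition of $B_Q$. For the first, \eqref{eq:Tstar} gives $\sigma^s+\sigma^a=\nu D(u)-\cT_Q^*\cH$, and $\div D(u)=\frac12\Delta u$. By \eqref{eq:Bstar} it remains to show that
\begin{equation}\label{eq:ericksen}
(\sigma^d,\nabla\varphi)=(\cH(Q),\varphi\cdot\nabla Q)\qquad\text{for all }\varphi\in H^1_{0,\sigma}.
\end{equation}
Let $Q$ be smooth. Since $\cH=\Pi\bigl(\p_j\frac{\p F}{\p Q_{,j}}-\frac{\p F}{\p Q}\bigr)$ and $\p_iQ\in\cQ$,
\[
-(\div\sigma^d)_i=\Bigl(\cH+\frac{\p F}{\p Q}\Bigr):\p_iQ+\frac{\p F}{\p Q_{,j}}:\p_i\p_jQ=\cH:\p_iQ+\p_iF.
\]
This proves \eqref{eq:ericksen} for smooth $Q$. Both sides of \eqref{eq:ericksen} are continuous in $Q\in H^2$, so it holds in general.
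\end{proof}

Following \cite{ADL,LW}, we take
\[
\VV=H^1_{0,\sigma}\times(H^2\cap H^1_0)(\Omega;\cQ),\qquad \HH=L^2_\sigma\times H^1_0(\Omega;\cQ),
\]
where $H^1_0(\Omega;\cQ)$ carries the inner product of Lemma \ref{lem:L}. By that lemma, $\VV'=H^{-1}_\sigma\times L^2(\Omega;\cQ)$ with the pairing
\begin{equation}\label{eq:pair}
\langle(f,G),(v,R)\rangle=\langle f,v\rangle+(G,\cL R),
\end{equation}
and $\HH\subset\VV'$ is the usual inclusion. Moreover $(\frac\nu2\|\nabla v\|^2+\|\cL R\|^2)^{1/2}$ is an equivalent norm on $\VV$, which we adopt.

\begin{lemma}\label{lem:garding}
The map $\cE:Z\to\VV'$ is polynomial. For every $z\in Z$, the restriction of $-\cE'(z)$ to $\VV$ satisfies a G\aa rding inequality.
\end{lemma}

\begin{proof}
The maps $Q\mapsto B_Q$, $\cH:H^2\to L^2$ and $u\mapsto u\otimes u\in L^2$ are polynomial, so \eqref{eq:form} gives the first claim. Let $z=(u,Q)$ and $w=(v,R)\in\VV$. The operator $\dot B=\frac{d}{ds}B_{Q+sR}|_{s=0}$ from $H^1_{0,\sigma}$ to $L^2$ has norm at most $C\|R\|_{W^{1,4}}$, where constants may depend on $z$. Differentiating \eqref{eq:form}, we obtain
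\begin{align*}
\cE'(z)w={}&\begin{pmatrix}-\frac\nu2Av-B_Q^*\cL R\\ -\cL R+B_Qv\end{pmatrix}\\
&+\begin{pmatrix}\dot B^*\cH(Q)-B_Q^*\cJ'(Q)R-P_\sigma\div(u\otimes v+v\otimes u)\\ \dot Bu-\cJ'(Q)R\end{pmatrix}.
\end{align*}
When the first vector is paired with $w$ as in \eqref{eq:pair}, the two terms $(B_Qv,\cL R)$ cancel and leave $-\|w\|_\VV^2$. By \eqref{eq:ehr}, the $\VV'$ norm of the second vector is at most
\[
C\bigl(\|v\|_{L^4}+\|R\|_{W^{1,4}}\bigr)\le\tfrac14\|w\|_\VV+C\|w\|_\HH.
\]
Young's inequality gives $-\langle\cE'(z)w,w\rangle\ge\frac12\|w\|_\VV^2-C\|w\|_\HH^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Eliminating $\cH(Q)$ between the two components of \eqref{eq:form} leads to the linear operator
\[
\cM_zv=\tfrac\nu2Av+B_Q^*B_Qv+P_\sigma(u\cdot\nabla v),\qquad z=(u,Q)\in Z,
\]
which maps $H^1_{0,\sigma}$ into $H^{-1}_\sigma$. By \eqref{eq:prod} and \eqref{eq:Bstar}, the restrictions
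\begin{equation}\label{eq:maps}
B_Q:\cD\to H^1,\qquad B_Q^*:H^1\to L^2_\sigma,\qquad \cM_z:\cD\to L^2_\sigma
\end{equation}
are bounded and depend polynomially on $z\in Z$. In particular they are continuous in $z$ in operator norm.

\begin{prop}\label{prop:M}
For every $z\in Z$, the operator $\cM_z$ is injective on $H^1_{0,\sigma}$, and it is an isomorphism from $\cD$ onto $L^2_\sigma$.
\end{prop}

\begin{proof}
For $\theta\in[0,1]$ let $\cM^\theta=(1-\theta)\frac\nu2A+\theta\cM_z$. Since $(u\cdot\nabla v,v)=0$,
\[
\langle\cM^\theta v,v\rangle=\tfrac\nu2\|\nabla v\|^2+\theta\|B_Qv\|^2\qquad\text{for }v\in H^1_{0,\sigma}.
\]
This proves injectivity. It also shows that $\|v\|_{H^1}\le C\|\cM^\theta v\|$ for $v\in\cD$. Here and below, $C$ may depend on $z$ but not on $\theta$.

Put $\bA_\theta=\frac\nu2\operatorname{Id}+\theta\,\cT_Q^*\cT_Q$. These coefficients satisfy the hypotheses of Lemma \ref{lem:stokes} uniformly in $\theta$, with $\lambda=\nu/2$. By \eqref{eq:Bstar},
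\[
\cM^\theta v=-P_\sigma\div(\bA_\theta\nabla v)
+\theta P_\sigma\bigl[\div\cT_Q^*(v\cdot\nabla Q)-(B_Qv):\nabla Q+u\cdot\nabla v\bigr].
\]
By \eqref{eq:prod} we have $\|\cT_Q^*(v\cdot\nabla Q)\|_{H^1}+\|B_Qv\|_{L^4}\le C\|v\|_{W^{1,4}}$. As $u,\nabla Q\in L^4$, the bracket has $L^2$ norm at most $C\|v\|_{W^{1,4}}$. Lemma \ref{lem:stokes} and \eqref{eq:ehr} now give
\[
\|v\|_{H^2}\le C\bigl(\|\cM^\theta v\|+\|v\|_{W^{1,4}}\bigr)\le C\|\cM^\theta v\|+\tfrac12\|v\|_{H^2}\qquad\text{for }v\in\cD.
\]
So the operators $\cM^\theta:\cD\to L^2_\sigma$ are bounded below, uniformly in $\theta$. By the method of continuity \cite[Theorem 5.2]{GT}, $\cM^1=\cM_z$ is onto because $\cM^0=\frac\nu2A$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Regularity in time.}
Let $z_0=(u_0,Q_0)$ and $E(y)=\cE(z_0+y)$ for $y\in\VV$. A function $z=(u,Q)\in H^1(0,T;Z)$ solves \eqref{eq:IBC} and \eqref{eq:ode} exactly when $y=z-z_0$ lies in $H^1(0,T;\VV)$ and solves $y_t=E(y)$, $y(0)=0$. The condition $z_0\in\mathscr I$ says that $E(0)\in\HH$. By Lemma \ref{lem:garding}, Proposition \ref{prop:abstract} applies. It gives uniqueness, and it gives a solution on some interval $[0,T]$ with
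\begin{equation}\label{eq:time}
z\in H^2(0,T;\VV')\cap H^1(0,T;Z)\subset C([0,T];Z),\qquad z_t\in C([0,T];\HH).
\end{equation}
By continuity, \eqref{eq:ode} holds for every $t\in[0,T]$.

\medskip
\emph{Step 2: Spatial regularity.}
The second component of \eqref{eq:form} gives $\cH(Q)=Q_t-B_Qu$. Inserting this into the first, we obtain
\[
\cM_{z(t)}u(t)=f(t),\qquad f:=B_Q^*Q_t-u_t.
\]
By \eqref{eq:maps} and \eqref{eq:time}, $f\in C([0,T];L^2_\sigma)$. By Proposition \ref{prop:M}, the equation $\cM_{z(t)}v=f(t)$ has a solution in $\cD$ and no other solution in $H^1_{0,\sigma}$. Hence $u(t)=\cM_{z(t)}^{-1}f(t)\in\cD$. Inversion is continuous in operator norm, so $u\in C([0,T];H^2)$.

Since $Q_0|_{\p\Omega}\in H^{5/2}(\p\Omega)$, these boundary values have an extension $Q_*\in H^3(\Omega;\cQ)$. Then $Q(t)-Q_*\in H^2\cap H^1_0$. By \eqref{eq:maps} and \eqref{eq:time},
\[
\cL(Q-Q_*)=B_Qu-Q_t-\cJ(Q)-\cL Q_*\in C([0,T];H^1).
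\]
Lemma \ref{lem:L} gives $Q\in C([0,T];H^3)$.

Finally, $u_t+u\cdot\nabla u-\div(\sigma^s+\sigma^a+\sigma^d)$ now lies in $C([0,T];L^2)$ and is annihilated by $P_\sigma$. It therefore equals $\nabla P$ for some $P\in C([0,T];H^1)$, and \eqref{eq:BE} holds almost everywhere.
\end{proof}

\appendix
\section{The dual space in Theorem \ref{thm:main}}\label{app}

We show that $H^{-1}_\sigma$ cannot be replaced by $H^{-1}=(H^1_0)'$. The obstruction comes from the Stokes operator and is of a known kind; see Simon \cite{Simon}, and Tolksdorf \cite{Tolk} for the failure of the resolvent bound that appears below.

\begin{prop}
Let $\xi=0$ and $\nu=2$. There is $(u_0,0)\in\mathscr I$ whose solution satisfies $u\notin H^2(0,T;H^{-1})$ for every $T>0$.
\end{prop}

\begin{proof}
Suppose not. Here $B_0=0$ and $\cH(0)=0$, so $(u_0,0)\in\mathscr I$ for all $u_0\in\cD$. Proposition \ref{prop:abstract} also applies to the Navier--Stokes equations alone. By uniqueness, $Q\equiv0$ and $u$ solves those equations. Thus $w=u_t$ satisfies
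\[
w_t+Aw=-P_\sigma(u\cdot\nabla w+w\cdot\nabla u)\in L^2(0,T;L^2_\sigma),
\]
with initial value $w_0=-Au_0-P_\sigma(u_0\cdot\nabla u_0)$. Since $A$ is positive and self-adjoint, $w-e^{-tA}w_0\in H^1(0,T;L^2_\sigma)$. Our assumption and exponential decay then give $Ae^{-tA}w_0\in L^2(0,\infty;H^{-1})$.

By the inverse function theorem these $w_0$ cover a neighborhood of $0$ in $L^2_\sigma$. By linearity and the closed graph theorem, $w_0\mapsto Ae^{-tA}w_0$ is bounded from $L^2_\sigma$ to $L^2(0,\infty;H^{-1})$. Integrating against $e^{-\mu t}$ gives
\begin{equation}\label{eq:res}
\|A(\mu+A)^{-1}w_0\|_{H^{-1}}\le C\mu^{-1/2}\|w_0\|\qquad(\mu\ge1,\ w_0\in L^2_\sigma).
\end{equation}

Choose $q\in C^\infty(\overline\Omega)$ with $n\cdot\nabla q=0$ and $\nabla q\not\equiv0$ on $\p\Omega$. Since $\int_\Omega\Delta q=0$, there is $\varphi\in H^1_0$ with $\div\varphi=\Delta q$ \cite[Chapter II]{Sohr}. Then $\psi=P_\sigma\varphi=\varphi-\nabla q$ lies in $H^1$ and has nonzero trace. Let $\psi_\mu=\mu(\mu+A)^{-1}\psi\in\cD$. We have $(\psi-\psi_\mu,w_0)=(\varphi,A(\mu+A)^{-1}w_0)$, so \eqref{eq:res} gives
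\[
\|\psi-\psi_\mu\|\le C\mu^{-1/2},\qquad
\|\nabla\psi_\mu\|^2=\mu(\psi-\psi_\mu,\psi_\mu)\le C\mu^{1/2}.
\]
As $\psi_\mu$ vanishes on $\p\Omega$, the trace inequality yields
\[
\|\psi\|_{L^2(\p\Omega)}^2\le C\|\psi-\psi_\mu\|\,\|\psi-\psi_\mu\|_{H^1}\le C\mu^{-1/4}.
\]
Letting $\mu\to\infty$ gives a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADL} H. Abels, G. Dolzmann and Y. Liu, \emph{Well-posedness of a fully coupled Navier--Stokes/Q-tensor system with inhomogeneous boundary data}, SIAM J. Math. Anal. \textbf{46} (2014), 3050--3077.

\bibitem{BGMS} D. Barbera, V. Georgiev, M. Murata and Y. Shibata, \emph{Local and global well-posedness in the $L^2$-setting for the $Q$-tensor model in $\R^N$ and $\R^N_+$}, arXiv:2606.16559.

\bibitem{BE} A. N. Beris and B. J. Edwards, \emph{Thermodynamics of Flowing Systems with Internal Microstructure}, Oxford University Press, 1994.

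\bibitem{dGP} P. G. de Gennes and J. Prost, \emph{The Physics of Liquid Crystals}, 2nd ed., Oxford University Press, 1995.

\bibitem{GM} M. Giaquinta and G. Modica, \emph{Non linear systems of the type of the stationary Navier--Stokes system}, J. Reine Angew. Math. \textbf{330} (1982), 173--214.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GR} F. Guill\'en-Gonz\'alez and M. \'A. Rodr\'iguez-Bellido, \emph{Weak time regularity and uniqueness for a $Q$-tensor model}, SIAM J. Math. Anal. \textbf{46} (2014), 3540--3567.

\bibitem{HHW} M. Hieber, A. Hussein and M. Wrona, \emph{Strong well-posedness of the Q-tensor model for liquid crystals: the case of arbitrary ratio of tumbling and aligning effects $\xi$}, Arch. Ration. Mech. Anal. \textbf{248} (2024).

\bibitem{HS} N. D. Huy and J. Star\'a, \emph{On existence and regularity of solutions to a class of generalized stationary Stokes problem}, Comment. Math. Univ. Carolin. \textbf{47} (2006), 241--264.

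\bibitem{LW} Y. Liu and W. Wang, \emph{On the initial boundary value problem of a Navier--Stokes/$Q$-tensor model for liquid crystals}, arXiv:1606.05216; Discrete Contin. Dyn. Syst. Ser. B \textbf{23} (2018). Our references are to the arXiv text.

\bibitem{McLean} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{PZ1} M. Paicu and A. Zarnescu, \emph{Global existence and regularity for the full coupled Navier--Stokes and $Q$-tensor system}, SIAM J. Math. Anal. \textbf{43} (2011), 2009--2049.

\bibitem{PZ2} M. Paicu and A. Zarnescu, \emph{Energy dissipation and regularity for a coupled Navier--Stokes and $Q$-tensor system}, Arch. Ration. Mech. Anal. \textbf{203} (2012), 45--67.

\bibitem{Simon} J. Simon, \emph{On the existence of the pressure for solutions of the variational Navier--Stokes equations}, J. Math. Fluid Mech. \textbf{1} (1999), 225--234.

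\bibitem{Sohr} H. Sohr, \emph{The Navier--Stokes Equations: An Elementary Functional Analytic Approach}, Birkh\"auser, 2001.

\bibitem{Sol} V. A. Solonnikov, \emph{$L_p$-estimates for solutions to the initial boundary-value problem for the generalized Stokes system in a bounded domain}, J. Math. Sci. \textbf{105} (2001), 2448--2484.

\bibitem{Tolk} P. Tolksdorf, \emph{The Stokes resolvent problem: optimal pressure estimates and remarks on resolvent estimates in convex domains}, arXiv:1911.06231.

\bibitem{Wloka} J. Wloka, \emph{Partial Differential Equations}, Cambridge University Press, 1987.

\end{thebibliography}

\end{document}
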